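\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\ii}{{\rm i}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc A short proof of the spectral asymptotics for Maxwell equations in high-contrast periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cherednichenko and Cooper on the Maxwell system in a composite of period $\eta$ and contrast $\eta^{-2}$: each eigenfrequency of the two-scale limit problem is within $O(\eta)$ of an eigenfrequency of the composite, with a similar estimate for eigenfunctions. The proof compares the graphs of first-order operators on the periodicity cell and uses no asymptotic series. We obtain the eigenfunction estimate whenever the limit eigenfunction has finitely many macroscopic Fourier modes, and hence for all eigenvalues of finite multiplicity. We show that without this condition, which is absent from the original statement, the estimate is false in general.
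\end{abstract}

\section{Introduction}

When the contrast between the components of a periodic composite is of the order of the inverse square of the period, the inclusions resonate at finite frequencies and the homogenised problem keeps the microscopic variable. For scalar equations the spectrum in this regime was analysed in \cite{Zhikov}, and norm-resolvent estimates were obtained in \cite{CC_ARMA}. For the Maxwell system the two-scale limit was derived in \cite{CC2015}, on the basis of the theory of \cite{KS}.

The main result of \cite{CC}, Theorem 2.1 there, states that the eigenfrequencies and eigenfunctions of this limit are approximated by those of the composite with an error of the order of the period $\eta$. Its proof constructs three terms of a two-scale series, using a solvability result from \cite{CC2015} and a spectral analysis of the limit system. It then estimates the remainder and applies a lemma of Vishik and Lyusternik \cite{VL}. We are not aware of another proof.

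In the present paper we replace these steps by one observation. For a fixed macroscopic wave vector, the graph of the weighted curl operator on the cell has a parametrisation that is polynomial in $\eta$ and does not degenerate at $\eta=0$. The graphs, and therefore the resolvents, converge in norm at the rate $O(\eta)$, and both claims follow from the spectral theorem. We need no second corrector, no description of the limit spectrum and no smoothness of the coefficients. The whole proof is in Sections \ref{s:cell}--\ref{s:proof}.

The ingredients have a history. The reduction to the cell is that of the spectral method in homogenisation, see \cite{BS, CC_ARMA}. Splitting a field into a part of zero ``stiff'' energy and a coercive remainder is the basis of \cite{KS} and of the general scheme of \cite{CKS}, recently extended in \cite{CK}. The work \cite{CKS} is the closest to ours in method. It obtains estimates that are uniform in the quasimomentum, a harder task that we avoid. Convergent series for high-contrast Bloch waves were found in \cite{FLS} in the scalar case, and in \cite{LVJA} for the Maxwell system, in powers of the inverse contrast. Comparing operators through the gap between their graphs is classical \cite[Chapter IV]{Kato}.

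One point in the statement of \cite{CC} needs correcting. For a quasimode with error $O(\eta)$ and a spectral window of width $\delta$, the lemma of \cite{VL} gives the bound $O(\eta/\delta)$ for eigenfunctions. The bound claimed in \cite{CC} is $O(\eta)$ with $\delta=C\eta$, and this requires a gap in the spectrum next to the window. Our argument supplies such a gap for each wave vector, and so proves the claim for finite sums of Fourier modes. For infinite sums, which occur only at eigenvalues of infinite multiplicity, we recover the bound $O(\eta/\delta)$ and show in the Appendix that the stronger claim can fail.

\section{Problem formulation and main results}

Let $Q:=[0,1)^3$ and let the inclusion $Q_0$ be an open set with smooth boundary, $\overline{Q_0}\subset(0,1)^3$, such that the matrix $Q_1:=Q\setminus\overline{Q_0}$ is simply connected. Let $\epsilon_0,\epsilon_1$ be $Q$-periodic measurable functions, bounded above and below by positive constants. We write $\epsilon_\eta$ for the periodic function equal to $\eta^{-2}\epsilon_0$ in $Q_0$ and to $\epsilon_1$ in $Q_1$. All functions below are complex-valued, and the subscript $\#$ indicates periodicity.

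For $\eta^{-1}\in{\mathbb N}$ consider on the torus $\TT:={\mathbb R}^3/\ZZ^3$ the problem
\begin{equation}\label{maxwell}
\curl\bigl(\epsilon_\eta^{-1}(x/\eta)\curl H^\eta\bigr)=\omega_\eta^2H^\eta,\qquad \Div H^\eta=0,\qquad H^\eta\in[H^1_\#(\TT)]^3 .
\end{equation}
Its eigenfrequencies $\omega_\eta\ge0$ form a sequence tending to infinity. For $\omega,\delta>0$ we denote by $X_\eta(\delta)$ the finite-dimensional span of the eigenfunctions with $|\omega_\eta-\omega|<\delta$. Distances to this space are taken in $[L^2(\TT)]^3$.

The homogenised matrix is $A^{\rm hom}:=\int_{Q_1}\epsilon_1^{-1}(\curl N+I)$, where the columns of $N$ lie in $[H^1_\#(Q)]^3$ and solve the cell problem
\begin{equation}\label{cell}
\int_{Q_1}\epsilon_1^{-1}(\curl N+I)\xi\cdot\overline{\curl g}=0\qquad\forall\,\xi\in{\mathbb C}^3,\ \ g\in[H^1_\#(Q)]^3.
\end{equation}
(A solution exists by Lemma \ref{l:ext} below and the projection theorem.) The limit problem is to find $u\in[L^2(\TT)]^3$ with $\curl u\in[L^2(\TT)]^3$, $v\in L^2(\TT;H^1_\#(Q))$ and $z\in[L^2(\TT;H^1_0(Q_0))]^3$ such that
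\begin{alignat}{2}
\curl_x\bigl(A^{\rm hom}\curl_xu\bigr)&=\omega^2\Bigl(u+\int_{Q_0}z\,dy\Bigr)&\qquad&\text{in }\TT,\label{lim1}\\
\Div_y(\nabla_yv+z)&=0&&\text{in }\TT\times Q,\label{lim2}\\
\curl_y\bigl(\epsilon_0^{-1}\curl_yz\bigr)&=\omega^2(u+\nabla_yv+z)&&\text{in }\TT\times Q_0.\label{lim3}
\end{alignat}
Here $z$ is extended by zero to $Q_1$, and \eqref{lim2} holds on $Q$ viewed as a torus. We expand the corresponding field in a Fourier series in $x$:
\[
H^0(x,y):=u(x)+\nabla_yv(x,y)+z(x,y)=\sum_{k\in2\pi\ZZ^3}e^{\ii k\cdot x}h_k(y).
\]
The coefficients of \eqref{lim1}--\eqref{lim3} do not depend on $x$, so each term of the series is again a solution. In particular, the sum is finite whenever $\omega^2$ has finite multiplicity.

\begin{thm}\label{main}
Suppose that $\omega>0$ and that $H^0\neq0$ is given by a solution of \eqref{lim1}--\eqref{lim3}. Then, with constants $C,\widehat C>0$ independent of $\eta$ and $\delta$:

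1) The problem \eqref{maxwell} has an eigenfrequency $\omega_\eta$ such that $|\omega_\eta-\omega|<C\eta$.

2) If only finitely many $h_k$ are non-zero, in particular if $\omega^2$ has finite multiplicity, then
\[
\dist\bigl(H^0(\cdot,\cdot/\eta),X_\eta(C\eta)\bigr)<\widehat C\eta .
\]

3) If $\sum_k(1+|k|)^2\|h_k\|_{L^2(Q)}<\infty$, in particular if $H^0$ is smooth in $x$, then
\[
\dist\bigl(H^0(\cdot,\cdot/\eta),X_\eta(\delta)\bigr)\le\widehat C\eta/\delta,\qquad 0<\delta\le1 .
\]
\end{thm}

Claims 1) and 2) are the two claims of \cite[Theorem 2.1]{CC}, where 2) is stated without the finiteness condition. The next result shows that this condition can be neither dropped nor replaced by smoothness. It is not used in the proof of Theorem \ref{main}.

\begin{prop}\label{counter}
a) If $Q_0$ is a ball and $\epsilon_0=\epsilon_1=1$, there are $\omega,c>0$ and a continuous solution $H^0$ such that $\dist\bigl(H^0(\cdot,\cdot/\eta),X_\eta(\delta)\bigr)\ge c\sqrt\eta$ for all $\delta>0$ and $\eta=2^{-n}$, $n\ge1$.

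b) For a suitable finite union $Q_0$ of ellipsoids and constant $\epsilon_0,\epsilon_1$, there are $\omega>0$ and a solution $H^0$, real-analytic in $x$, such that for every $C>0$
\[
\liminf_{\eta\to0}\ \dist\bigl(H^0(\cdot,\cdot/\eta),X_\eta(C\eta)\bigr)>0 .
\]
\end{prop}

\section{On the curl operator in the matrix}\label{s:cell}

We write $L:=[L^2(Q)]^3$, with norm $\|\cdot\|$, and $\|\cdot\|_D$ for the $L^2$-norm over a subset $D$. Taking derivatives on the torus $Q$, set
\[
W:=\{g\in L:\ \curl g\in L\},\qquad V:=\{f\in W:\ \curl f=0\ \text{in }Q_1\},
\]
with $\|g\|_W:=\|g\|+\|\curl g\|$. Smooth fields are dense in $W$, so \eqref{cell} holds for all $g\in W$. In this section and the next, $c$ denotes constants that depend only on $Q_0,\epsilon_0,\epsilon_1$.

Both lemmas below are known in substance. The first is the extension of solenoidal fields, {\it cf.} \cite[Chapter 3]{JKO}, and the second is a version of \cite[Lemma 4.1]{CC}. We prove them in full.

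\begin{lem}\label{l:ext}
For each $g\in W$ there is $g'\in[H^1_\#(Q)]^3$ such that $g-g'\in V$ and $\|g'\|_W\le c\|\curl g\|_{Q_1}$.
\end{lem}

\begin{proof}
Put $J:=\curl g$. In $Q_0$ write $J=J_0+\nabla p$, where $J_0$ is orthogonal to $\nabla H^1(Q_0)$ and $p\in H^1(Q_0)$ has zero mean on each component. Extend $J_0$ by zero. By the Poincar\'e inequality, $p$ has an extension in $H^1_0((0,1)^3)$ with $\|\nabla p\|\le c\|\nabla p\|_{Q_0}$. Since $\Div J=0$,
\[
\|\nabla p\|_{Q_0}^2=\int_{Q_0}J\cdot\overline{\nabla p}=-\int_{Q_1}J\cdot\overline{\nabla p}\le c\|J\|_{Q_1}\|\nabla p\|_{Q_0},
\]
and therefore
\begin{equation}\label{ext}
\|J-J_0\|\le c\|J\|_{Q_1}.
\end{equation}
The field $J_0$ is orthogonal to all gradients, including those of linear functions, so it is solenoidal and has zero mean. The same is true of $J$. Hence $g':=\curl(-\Delta)^{-1}(J-J_0)$, defined by Fourier series, satisfies $\curl g'=J-J_0$ and $\|g'\|_{H^1(Q)}\le c\|J-J_0\|$.
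\end{proof}

\begin{lem}\label{l:V}
Each $f\in V$ has the form $a+\nabla b+\psi$, where $a\in{\mathbb C}^3$, $b\in H^1_\#(Q)$ and $\psi$ lies in the closure of $[C_0^\infty(Q_0)]^3$ in $W$.
\end{lem}

\begin{proof}
As $Q_1$ is simply connected, $f=\nabla p$ in $Q_1$ for some $p\in H^1(Q_1)$. Since $f$ is periodic and curl-free across $\partial Q$, the traces of $p$ on the faces $y_l=1$ and $y_l=0$ differ by a constant $a_l$. Thus $b:=p-a\cdot y$ is periodic, and we extend it into $Q_0$ as an $H^1$-function. The field $\psi:=f-a-\nabla b\in W$ vanishes outside $Q_0$. It therefore has zero tangential trace on $\partial Q_0$, and such fields are limits in $W$ of fields in $[C_0^\infty(Q_0)]^3$, see \cite[Section I.2]{GR}.
\end{proof}

\section{Asymptotic behaviour of the resolvents on the cell}\label{s:res}

Fix $k\in2\pi\ZZ^3$ and consider the closed operator in $L$ with domain $W$ given by
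\[
D_\eta h:=\eta^{-1}\epsilon_\eta^{-1/2}(\curl h+\ii\eta k\times h).
\]
If $D_\eta^*D_\eta h=\omega_\eta^2h$ with $\omega_\eta>0$, then by the chain rule $e^{\ii k\cdot x}h(x/\eta)$ satisfies the first equation in \eqref{maxwell}. It is then solenoidal with square-integrable curl, so it belongs to $[H^1_\#(\TT)]^3$ and solves \eqref{maxwell}. Notice also that $h\mapsto e^{\ii k\cdot x}h(x/\eta)$ is an isometry of $L$ into $[L^2(\TT)]^3$.

Let $\epsilon:=\epsilon_0$ in $Q_0$ and $\epsilon:=\epsilon_1$ in $Q_1$. For $s\in\{0,\eta\}$, $f\in V$ and $g\in W$ define
\begin{equation}\label{F}
F_s(f,g):=(h,\epsilon^{-1/2}j)\in L\oplus L,\qquad h:=f+sg,\qquad
j:=\begin{cases}\curl h+\ii sk\times h&\text{in }Q_0,\\ \curl g+\ii k\times h&\text{in }Q_1.\end{cases}
\end{equation}
Let $P_s$ be the orthogonal projection onto the closure of the range of $F_s$, and for $\phi\in L$ let $R_s\phi$ be the first component of $P_s(\phi,0)$. Then $R_s$ is self-adjoint and $0\le R_s\le I$.

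Since $\curl f=0$ in $Q_1$, we have $F_\eta(f,g)=(h,D_\eta h)$, so the range of $F_\eta$ is the graph of $D_\eta$. The vector $(\phi,0)-(h,D_\eta h)$ is orthogonal to this graph exactly when $h+D_\eta^*D_\eta h=\phi$. Hence
\[
R_\eta=(I+D_\eta^*D_\eta)^{-1}.
\]

\begin{prop}\label{p:res}
One has $\|R_\eta-R_0\|\le c_0(1+|k|)^2\eta$, with $c_0$ independent of $k$ and $\eta$.
\end{prop}

\begin{proof}
Let $\{s,t\}=\{0,\eta\}$ and $U=F_s(f,g)$. With $g'$ as in Lemma \ref{l:ext}, replacing $(f,g)$ by $(f+s(g-g'),g')$ changes neither $h$ nor $j$. We may therefore assume that
\[
\|g\|_W\le c\|\curl g\|_{Q_1}=c\|j-\ii k\times h\|_{Q_1}\le c(1+|k|)\|U\|.
\]
Then also $\|f+\eta g\|\le\|h\|+\|g\|\le c(1+|k|)\|U\|$. By \eqref{F},
\[
F_\eta(f,g)-F_0(f,g)=\eta\,(g,\epsilon^{-1/2}j'),\qquad
j':=\begin{cases}\curl g+\ii k\times(f+\eta g)&\text{in }Q_0,\\ \ii k\times g&\text{in }Q_1,\end{cases}
\]
so that $\|U-F_t(f,g)\|\le c(1+|k|)^2\eta\|U\|$. This shows that $\|(I-P_t)P_s\|\le c(1+|k|)^2\eta$. The claim follows, since
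\[
P_\eta-P_0=(I-P_0)P_\eta-\bigl((I-P_\eta)P_0\bigr)^*.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:discrete}
The spectra of $R_\eta$ and $R_0$ in $(0,1)$ consist of isolated eigenvalues of finite multiplicity.
\end{corollary}

\begin{proof}
It suffices to show that $R_s-R_s^2$ is compact. For $\phi\in L$ the field $h:=(R_\eta-R_\eta^2)\phi$ satisfies $\|h\|,\|D_\eta h\|\le\|\phi\|$. It equals $D_\eta^*D_\eta R_\eta^2\phi$, so $\Div h=-\ii\eta k\cdot h$. On a torus a field, its curl and its divergence control the $H^1$-norm, and so $R_\eta-R_\eta^2$ is compact by the Rellich theorem. By Proposition \ref{p:res}, $R_0-R_0^2$ is a norm limit of compact operators.
\end{proof}

\begin{prop}\label{p:lim}
Under the assumptions of Theorem \ref{main}, one has $R_0h_k=(1+\omega^2)^{-1}h_k$.
\end{prop}

\begin{proof}
In this proof $u,v,z$ stand for their $k$-th Fourier coefficients, so that $h_k=u+\nabla v+z\in V$. Put $\xi:=\ii k\times u$ and $U:=F_0(h_k,N\xi+\ii vk)$. We use the identity
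\begin{equation}\label{ident}
\curl(\ii bk)=-\ii k\times\nabla b,\qquad b\in H^1_\#(Q).
\end{equation}
It shows that the field $j$ corresponding to $U$ equals $(\curl N+I)\xi$ in $Q_1$. In $Q_0$ it equals $\curl z$.

We need to check that $((1+\omega^2)h_k,0)-U$ is orthogonal to $F_0(f,g)$ for all $f\in V$, $g\in W$, {\it i.e.}
\[
\int_{Q_0}\epsilon_0^{-1}\curl z\cdot\overline{\curl f}+\int_{Q_1}\epsilon_1^{-1}(\curl N+I)\xi\cdot\overline{(\curl g+\ii k\times f)}=\omega^2\int_Qh_k\cdot\overline f .
\]
The term with $g$ vanishes by \eqref{cell}, and by Lemma \ref{l:V} there are three choices of $f$ to consider. For constant $f$ the identity reads $\ii k\times A^{\rm hom}\xi=\omega^2(u+\int_{Q_0}z)$, which is \eqref{lim1}. For $f=\nabla b$ the left-hand side vanishes by \eqref{ident} and \eqref{cell}, and the right-hand side by \eqref{lim2}. For $f\in[C_0^\infty(Q_0)]^3$ the identity is \eqref{lim3}.
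\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Put $\mu:=(1+\omega^2)^{-1}\in(0,1)$. For a given $k$, let $\gamma_k:=c_0(1+|k|)^2$ and let $E_\rho$ be the spectral projection of $R_\eta$ for the interval $[\mu-\rho,\mu+\rho]$. Propositions \ref{p:res} and \ref{p:lim} give $\|(R_\eta-\mu)h_k\|\le\gamma_k\eta\|h_k\|$. By the spectral theorem,
\begin{equation}\label{spec}
\|h_k-E_\rho h_k\|\le\gamma_k\eta\rho^{-1}\|h_k\|,\qquad\rho>0 .
\end{equation}
An eigenvalue $t\in(0,1)$ of $R_\eta$ corresponds to the eigenfrequency $(t^{-1}-1)^{1/2}$, which is a smooth function of $t$ near $\mu$. In view of Corollary \ref{c:discrete}, there is $\Lambda>0$, depending only on $\omega$, such that
\begin{equation}\label{lift}
e^{\ii k\cdot x}(E_\rho h_k)(x/\eta)\in X_\eta(\Lambda\rho),\qquad 0<\rho\le\Lambda^{-1}.
\end{equation}
In claims 1) and 2) it is enough to consider small $\eta$, as the finitely many remaining values are covered by increasing $C$ and $\widehat C$.

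Claim 1). Choose $k$ with $h_k\ne0$ and take $\rho=2\gamma_k\eta$. Then $E_\rho h_k\neq0$ by \eqref{spec}, and so $X_\eta(2\Lambda\gamma_k\eta)\ne\{0\}$ by \eqref{lift}.

Claim 2). For each $k$ with $h_k\ne0$, Corollary \ref{c:discrete} provides $d_k>0$ such that $\mu$ is the only point of $\Sp R_0$ in $(\mu-2d_k,\mu+2d_k)$. Every point of $\Sp R_\eta$ lies within $\|R_\eta-R_0\|\le\gamma_k\eta$ of $\Sp R_0$. Hence $E_{\gamma_k\eta}=E_{d_k}$ as soon as $\gamma_k\eta<d_k$. Using \eqref{spec} with $\rho=d_k$ and \eqref{lift} with $\rho=\gamma_k\eta$, we obtain
\[
\dist\bigl(e^{\ii k\cdot x}h_k(x/\eta),X_\eta(\Lambda\gamma_k\eta)\bigr)\le\gamma_kd_k^{-1}\|h_k\|\,\eta .
\]
It remains to take $C\ge\Lambda\max\gamma_k$ and to sum over these finitely many $k$.

Claim 3). Take $\rho=\delta/\Lambda$ in \eqref{spec} and \eqref{lift}, and sum over all $k$. This gives the claim with $\widehat C=\Lambda\sum_k\gamma_k\|h_k\|$, and completes the proof. \qed

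\section*{Appendix: Eigenfunctions with infinitely many Fourier modes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition \ref{counter}. Both examples have the form $H^0=w(x)r(y)$, where $r=\nabla b+\psi$ with $b\in H^1_\#(Q)$, $\psi\in[H^1_0(Q_0)]^3$, and
\begin{equation}\label{r}
\int_Qr=0,\qquad\Div r=0\ \ \text{in }Q,\qquad\curl(\epsilon_0^{-1}\curl r)=\omega^2r\ \ \text{in }Q_0 .
\end{equation}
For such $r$ the triple $(0,wb,w\psi)$ solves \eqref{lim1}--\eqref{lim3} for every $w\in L^2(\TT)$, as noted in \cite[Proposition 3.1]{CC}. We write $e_1,e_2,e_3$ for the standard basis vectors.

\begin{proof}[Proof of Proposition \ref{counter} a)]
Let $\phi$ be a non-constant radial Neumann eigenfunction in the ball, $-\Delta\phi=\omega^2\phi$. The classical toroidal field $r:=\nabla\phi\times e_3$ vanishes on $\partial Q_0$ and, extended by zero, satisfies \eqref{r}. Take
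\[
w(x):=\sum_{l\ge0}2^{-l/2}\exp(2\pi\ii\,2^lx_1),\qquad\eta=2^{-n}.
\]
Let $\Pi$ be the orthogonal projection onto the fields that change sign under the shift by $\eta e_1$. It preserves solenoidal fields, and it retains only the term $l=n-1$ of $w(x)r(x/\eta)$, namely $\sqrt{2\eta}\,e^{\ii\pi x_1/\eta}r(x/\eta)$. By Fourier series, the distance from $e^{\ii\pi x_1/\eta}r(x/\eta)$ to the solenoidal fields does not depend on $\eta$. It is positive, since $\Div(e^{\ii\pi y_1}r)=\ii\pi e^{\ii\pi y_1}r_1\not\equiv0$. As all elements of $X_\eta(\delta)$ are solenoidal, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter} b)]
We find a Bloch wave with non-zero group velocity and make it periodic by enlarging the cell.

Let $B$ be an ellipsoid, $\overline B\subset(0,1)^3$, with semi-axes $a_1,a_2,a_3$ along the coordinate directions and $a_1\ne a_2$. Let $\mathcal J$ be the orthogonal complement of $\nabla H^1(B)$ in $[L^2(B)]^3$, its elements being extended by zero to $Q$. For $\theta\notin2\pi\ZZ^3$ we identify fields on $Q$ with their $\theta$-quasiperiodic extensions, $J(y+m)=e^{\ii\theta\cdot m}J(y)$, $m\in\ZZ^3$. If $J$ is solenoidal, then $S_\theta J:=\curl(-\Delta)^{-1}J$ is the unique solenoidal $\theta$-quasiperiodic field with curl $J$, and
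\begin{equation}\label{S}
\|S_\theta J\|^2=\sum_{\ell\in2\pi\ZZ^3}|\theta+\ell|^{-2}\,\Bigl|\int_Qe^{-\ii(\theta+\ell)\cdot y}J\,dy\Bigr|^2 .
\end{equation}
This form defines on $\mathcal J$ a compact positive operator $K(\theta)$, real-analytic in $\theta$. Denote its eigenvalues by $\mu_1(\theta)\ge\mu_2(\theta)\ge\dots>0$.

Step 1: a band that is not flat. Elements of $\mathcal J$ have zero mean. Hence $K(te_l)\to K_*+T_l$ in norm as $t\to0$. Here the injective operator $K_*$ is given by the terms $\ell\ne0$ of \eqref{S} at $\theta=0$, and $(T_lJ,J)=|\int_By_lJ|^2$, with $y$ measured from the centre of $B$. The trace of $T_l$ is the sum over $m$ of the squared norms of the projections of $y_le_m$ onto $\mathcal J$. The field $y_le_l$ is a gradient, while for $m\ne l$
\[
y_le_m=\alpha_{lm}\bigl(a_l^{-2}y_le_m-a_m^{-2}y_me_l\bigr)+\alpha_{lm}a_m^{-2}\nabla(y_ly_m),\qquad\alpha_{lm}:=(a_l^{-2}+a_m^{-2})^{-1}.
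\]
The first term is solenoidal and tangent to $\partial B$, so it is the projection onto $\mathcal J$. Its squared norm is $\alpha_{lm}a_l^{-2}\int_By_l^2=\alpha_{lm}|B|/5$. Thus $\tr T_1-\tr T_2=(\alpha_{13}-\alpha_{23})|B|/5\neq0$.

The sum of the $n$ largest eigenvalues of a positive compact operator is the maximum of its traces over $n$-dimensional subspaces (Ky Fan's principle). So the difference of these sums for $K_*+T_l$ and $K_*$ is at most $\tr T_l$, and at least the trace of $T_l$ over the first $n$ eigenvectors of $K_*$. It therefore tends to $\tr T_l$ as $n\to\infty$. It follows that $K_*+T_1$ and $K_*+T_2$ have different sequences of eigenvalues, and $\mu_j(te_1)\ne\mu_j(te_2)$ for some $j$ and some small positive $t\in2\pi{\mathbb Q}$.

On the segment joining $te_1$ and $te_2$ the function $\mu_j$ is continuous. By analytic perturbation theory \cite[Section VII.3]{Kato}, it is analytic and of locally constant multiplicity outside a finite set. Choose $\theta_0\in2\pi{\mathbb Q}^3$ on the segment and outside this set, at which the derivative of $\mu_j$ along $e:=e_2-e_1$ is non-zero. With $\omega:=\mu_j(\theta_0)^{-1/2}$ and some $c_1>0$, we have
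\begin{equation}\label{slope}
\bigl|\mu_m(\theta_0+\tau e)^{1/2}-\omega^{-1}\bigr|\ge c_1|\tau|\qquad\text{for all $m$ and all small }\tau .
\end{equation}

Step 2: the medium and the field $r$. Take $M\in{\mathbb N}$ with $M\theta_0\in2\pi\ZZ^3$, and set
\[
Q_0:=\bigcup_{m\in\{0,\dots,M-1\}^3}M^{-1}(B+m),\qquad\epsilon_0:=M^2,\qquad\epsilon_1:=1 .
\]
Let $K(\theta_0)J=\omega^{-2}J$, $J\ne0$, and $h:=S_{\theta_0}J$. Then $J-\omega^2(-\Delta)^{-1}J$ is a gradient in $B$, and so $\curl\curl h=\omega^2h$ in $B$. The field $r(y):=h(My)$ belongs to $V\cap[H^1_\#(Q)]^3$ and satisfies the two equations in \eqref{r}. Write $r=a+\nabla b+\psi$ as in Lemma \ref{l:V}. Since $b\in H^2(Q_1)$, we may take its extension in $H^2$, and then $\psi\in[H_0^1(Q_0)]^3$. For a suitable $l$, the shift by $e_l/M$ multiplies $r$ by a number other than $1$. This shift preserves the matrix, the mean of $r$, and the vector $a$ of circulations of $r$ in the matrix. Hence $a=0$ and $\int_Qr=0$, as required.

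Step 3: the eigenfrequencies of \eqref{maxwell}. The medium has period $\zeta:=\eta/M$, with permittivity $\zeta^{-2}$ in $\zeta(B+\ZZ^3)$ and $1$ elsewhere. Consider eigenfunctions $\widetilde h(x/\zeta)$ with $\theta$-quasiperiodic $\widetilde h$, for $\theta$ near $\theta_0$. Writing the Rayleigh quotient in terms of $J=\curl\widetilde h$, we see that the numbers $\omega_\eta^{-1}$ are the singular values of $S_\theta$ on the space of solenoidal $\theta$-quasiperiodic fields with the norm $(\|J\|_B^2+\zeta^{-2}\|J\|_{Q\setminus B}^2)^{1/2}$. On the subspace $\mathcal J$ the singular values are $\mu_m(\theta)^{1/2}$. On its orthogonal complement one has $\|J\|\le c\|J\|_{Q\setminus B}$ by \eqref{ext} for the inclusion $B$, whose proof used only that $\Div J=0$ in $(0,1)^3$. So on this complement $S_\theta$ has norm at most $c_2\zeta$, with $c_2$ independent of $\theta$ and $\zeta$. By the min-max principle,
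\begin{equation}\label{close}
\bigl|\omega_\eta^{-1}-\mu_m(\theta)^{1/2}\bigr|\le c_2\zeta\qquad\text{for some }m .
\end{equation}

Step 4: conclusion. Take the real-analytic function $w(x):=\sum_{n\ge0}2^{-n}\exp(2\pi\ii n\,e\cdot x)$. The $n$-th term of $H^0(x,x/\eta)=w(x)h(x/\zeta)$ has quasimomentum $\theta_0+2\pi\zeta ne$ with respect to the lattice $\zeta\ZZ^3$. The orthogonal projection $\Pi_n$ onto the fields with this quasimomentum commutes with the operator of \eqref{maxwell}.

Given $C$, fix $n$ such that $2\pi c_1n-c_2>2CM\omega^{-2}$. By \eqref{slope} and \eqref{close}, for small $\eta$ all eigenfrequencies with this quasimomentum satisfy $|\omega_\eta^{-1}-\omega^{-1}|>2C\omega^{-2}\eta$, and hence $|\omega_\eta-\omega|\ge C\eta$. Therefore $\Pi_nX_\eta(C\eta)=\{0\}$. Since $\Pi_n$ retains exactly the terms whose index is congruent to $n$ modulo $\zeta^{-1}$, we obtain
\[
\dist\bigl(H^0(\cdot,\cdot/\eta),X_\eta(C\eta)\bigr)\ge\bigl\|\Pi_nH^0(\cdot,\cdot/\eta)\bigr\|_{L^2(\TT)}\longrightarrow2^{-n}\|r\|>0,\qquad\eta\to0.\qedhere
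\]
\end{proof}

\end{document}
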